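\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\normu}[1]{\pmb{|}#1\pmb{|}}
\newcommand{\normf}[1]{\pmb{|}#1\pmb{|}_{*}}
\numberwithin{equation}{section}

\title[A short proof of the Kamotski--Maz'ya estimate]{A short proof of the Kamotski--Maz'ya estimate for water waves above a submerged body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider linear time-harmonic waves on deep water containing a submerged two-dimensional body. The explicit bound of Kamotski and Maz'ya is derived from a single multiplier, under weaker geometrical assumptions and with a better dependence on the parameters.
\end{abstract}

\maketitle

\section{\bf Introduction}

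\subsection{Statement of the problem}
Let $B$ be a bounded domain with smooth boundary $S$, whose closure lies in the half-plane $\mathbb R^2_+=\{x=(x_1,x_2):x_2>0\}$. The coordinate $x_2$ is the depth, the water fills $\Omega=\mathbb R^2_+\setminus\overline B$, and $\Gamma=\{x_2=0\}$ is the free surface. For a given $\nu>0$ we consider the problem
\begin{equation}\label{bvp}
-\Delta u=f\ \text{ in }\Omega,\qquad \partial_nu=g_1\ \text{ on }S,\qquad \partial_nu-\nu u=g_2\ \text{ on }\Gamma,
\end{equation}
where the unit normal $n=(n_1,n_2)$ points out of $\Omega$. Solutions are understood in the weak sense, in $H^1_{\rm loc}(\overline\Omega)$.

Denote by $h$ the distance between $S$ and $\Gamma$, by $\kappa$ an upper bound for the modulus of the curvature of $S$, and by $\|\cdot\|_\Xi$ the norm in $L_2(\Xi)$. Let
\[
B\subset\{x:|x_1|<L,\ h<x_2<H\},\qquad \tau=L+\nu^{-1}+H .
\]
Fix once and for all a smooth function $\chi$ with $\chi(t)=0$ for $t<1$ and $\chi(t)=1$ for $t>3$, and put
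\[
U^\pm(x)=\chi(\pm x_1/\tau)\,e^{\mp i\nu x_1-\nu x_2}.
\]
The \emph{radiation conditions} require that, with some constants $d^\pm$,
\begin{equation}\label{rad}
u=d^+U^++d^-U^-+v,\qquad \|\nabla v\|_\Omega+\|v\|_\Gamma<\infty .
\end{equation}
Neither this requirement nor the scattering coefficients $d^\pm$ depend on the choice of $\chi$.

The theory of this problem is presented in the book \cite{KMV}. Maz'ya \cite{M} proved uniqueness under the condition
\begin{equation}\label{maz}
x_1(x_1^2-x_2^2)n_1+2x_1^2x_2n_2\ge0\quad\text{on }S;
\end{equation}
see Hulme \cite{Hu} for its geometrical meaning and for examples. Kamotski and Maz'ya \cite{KM} obtained an explicit bound for the solution under the following two assumptions, which together imply \eqref{maz}.

\medskip
\noindent\textbf{Condition 1.} $x_1n_1\le0$ on $S$.

\medskip
\noindent\textbf{Condition 2.} There is $\ve\in(0,h]$ such that
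\[
x_1\bigl(x_1^2-(x_2-\ve)^2\bigr)n_1+2x_1^2(x_2-\ve)n_2\ge0\quad\text{on }S .
\]
Related estimates for a partially immersed body were obtained recently by Maity, Ocqueteau and Tucsnak \cite{MOT}.

\subsection{The main result and the idea of the proof}
We use the norms of \cite{KM}. Let $\sigma$ be the unit tangent to $S$, let
\[
\gamma_0^2=(L^2+\nu^{-2}+|x|^2)^{-1},\qquad \gamma_1^2=\tau^{-1},\qquad \gamma_2^2=\nu(1+\nu^2x_1^2)^{-1},
\]
and, for the solution $u$ and the data $F=(f,g_1,g_2)$, put
\begin{align*}
\normu u^2={}&\|\gamma_0u\|_\Omega^2+\nu^{-2}\|\gamma_0\nabla u\|_\Omega^2+\|\gamma_1u\|_S^2+\|\gamma_2u\|_\Gamma^2,\\
\normf F^2={}&\|\gamma_0^{-1}f\|_\Omega^2+\|\gamma_1^{-1}g_1\|_S^2+\|\gamma_1^{-1}x_1\partial_\sigma g_1\|_S^2\\
&+\|\gamma_2^{-1}g_2\|_\Gamma^2+\nu^{-1}\|x_1\partial_{x_1}g_2\|_\Gamma^2 .
\end{align*}
The letter $c$ denotes absolute positive constants.

\begin{theorem}\label{main}
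Assume Condition 1 and \eqref{maz}, and let $\normf F<\infty$. Then problem \eqref{bvp}, \eqref{rad} has exactly one solution, and
\begin{equation}\label{est}
\normu u\le c\,C\,\normf F,\qquad |d^+|+|d^-|\le c\,C^{1/2}\,\normf F,
\end{equation}
where
\[
C=\nu\tau\,(1+\kappa\tau)^2\,(1+L/h)^4 .
\]
\end{theorem}

This contains the main theorem of \cite{KM}:

\begin{corollary}[{\cite[Theorem 1.1]{KM}}]\label{cor}
Under Conditions 1 and 2 the conclusion of Theorem \ref{main} holds with
\[
C=h^{-2}\ve^{-2}(1+\kappa\tau)^4(1+\nu h)^6\nu^3\tau^7 .
\]
\end{corollary}

The difficulty is to bound the energy of the remainder $v$. In \cite[Sections 3--5]{KM} this takes three steps. First, the integral identity of \cite{M} with the field
\begin{equation}\label{W}
W(x)=|x|^{-2}\bigl(x_1(x_1^2-x_2^2),\ 2x_1^2x_2\bigr)
\end{equation}
gives a weighted bound for $\partial_\sigma v$ on $S$. Next, a second multiplier and the margin $\ve$ turn it into a bound for $\partial_{x_1}v$. Finally, $\partial_{x_2}v$ is recovered by means of John's orthogonal decomposition, an ordinary differential equation and several one-dimensional inequalities.

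We replace these three steps by one. Up to terms containing the data, the field $W$ gives $\nu\|v\|_\Gamma^2\le\|\nabla v\|_\Omega^2$, whereas Green's formula says that the two sides are equal. Thus $W$ only just fails to control the energy. But the body stays away from two thin sectors adjacent to $\Gamma$, and there the field may be changed. Linear interpolation in the polar angle improves the inequality to
\[
(1+\delta)\,\nu\|v\|_\Gamma^2\le\|\nabla v\|_\Omega^2,\qquad \delta=\frac{h^2}{7(h^2+L^2)},
\]
again up to the data, and the energy bound follows by subtraction.

The integral identity and the field $W$ are due to Maz'ya \cite{M}. Other fields have been used in this identity to prove uniqueness; see Weck \cite{We} and \cite[Chapter 2]{KMV}. Comparing the potential and kinetic energies is the method of John \cite{J} and of Simon and Ursell \cite{SU}. The treatment of $d^\pm$, the proof of the Hardy inequality and the final approximation follow \cite{KM}. The new ingredients are the field of Lemma \ref{field} and a direct proof of the trace inequality of \cite{KM}, which needs no tubular neighbourhood of $S$.

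We quote one fact about water waves. It is also taken as known in \cite{KM}, and it serves only for existence, not for the estimates. This is the Fredholm alternative (see \cite[Chapter 2]{KMV}): \emph{if problem \eqref{bvp}, \eqref{rad} with $F=0$ has only the zero solution, then it is solvable whenever}
\begin{equation}\label{smooth}
f\in C_0^\infty(\Omega),\qquad g_1\in C^\infty(S),\qquad g_2\in C_0^\infty(\Gamma).
\end{equation}

\subsection{Plan of the paper}
Section 2 contains the Hardy and trace inequalities; the proof of Theorem \ref{main} uses Condition 1 only there. Section 3 deals with the scattering coefficients. The multiplier is constructed and applied in Section 4, and Theorem \ref{main} and Corollary \ref{cor} are deduced in Section 5.

\section{\bf Estimates for functions of finite energy}

The substitution $x\mapsto\nu x$, $(f,g_1,g_2)\mapsto(\nu^{-2}f,\nu^{-1}g_1,\nu^{-1}g_2)$ preserves $\normu u$, $\normf F$, $d^\pm$, $C$ and the geometrical conditions. So, until the proof of Theorem \ref{main} is complete, we assume its hypotheses and take $\nu=1$. Then $\tau\ge1$. We write $\partial_j=\partial_{x_j}$ and
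\[
k=1+\kappa\tau,\qquad \gamma=(1+L+x_2)^{-1},\qquad E(v)^2=\|\nabla v\|_\Omega^2+\|v\|_\Gamma^2 .
\]
The line $x_1=0$ will be called the axis. We first spell out what Condition 1 says about the shape of the body.

\begin{lemma}\label{shape}
Almost every horizontal line either misses $\overline B$ or meets it in one segment containing a point of the axis. The curve $S$ consists of two arcs $S_\pm$ with common ends on the axis. Along $S_\pm$ the depth $x_2$ is monotone, $\pm x_1\ge0$ and $\pm n_1\le0$.
\end{lemma}

\begin{proof}
By Sard's lemma almost every horizontal line is transversal to $S$. By Condition 1, moving to the right along such a line we can enter $B$ only where $x_1\le0$ and leave it only where $x_1\ge0$. This proves the first assertion. It follows that $S$ is a single closed curve and, by continuity, that its least and greatest depths are attained on the axis. These two points cut $S$ into two arcs. Each arc meets almost every intermediate horizontal line exactly once, so $x_2$ is monotone along it. Hence $n_1\le0$ on one arc, $S_+$, and $n_1\ge0$ on the other, $S_-$. By Condition 1, a component of $S_\pm\cap\{\pm x_1<0\}$ would be a horizontal interval with both ends on the axis, which is impossible.
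\end{proof}

\begin{lemma}\label{hardy}
If $v\in H^1_{\rm loc}(\overline\Omega)$ and $E=E(v)<\infty$, then
\begin{equation}\label{ht}
\|\gamma v\|_\Omega\le cE,\qquad \|v\|_S\le c(k\tau)^{1/2}E .
\end{equation}
Consequently, $\|\gamma_0v\|_\Omega\le cE$ and $\normu v\le ck^{1/2}E$.
\end{lemma}

\begin{proof}
1. Hardy's inequality
\[
\int_0^\infty\frac{|w|^2}{(1+t)^2}\,dt\le2|w(0)|^2+4\int_0^\infty|w'|^2dt,
\]
applied on vertical lines, gives $\int_{|x_1|>L}\gamma^2|v|^2dx\le4E^2$. For almost every $x\in\Omega$ with $0<\pm x_1<L$, the segment from $x$ to $(x_1\pm L,x_2)$ lies in $\Omega$ by Lemma \ref{shape}. Hence
\[
|v(x)|^2\le2|v(x_1\pm L,x_2)|^2+2L\int_{\{t:\,(t,x_2)\in\Omega\}}|\partial_1v(t,x_2)|^2dt .
\]
Multiplying by $\gamma^2$, integrating and using $\gamma\le L^{-1}$, we obtain the first inequality in \eqref{ht}.

2. On $S$ we have $|\partial_\sigma n_2|\le\kappa|\partial_\sigma x_2|$. Since $x_2$ is monotone on $S_\pm$, it follows that $n_2=N_\pm(x_2)$ on $S_\pm$, where $N_\pm$ is a Lipschitz function on $\mathbb R$ with $|N_\pm|\le1$ and $|N_\pm'|\le\kappa$. In $\Omega_\pm=\Omega\cap\{\pm x_1>0\}$ consider the field $X=(\mp1,N_\pm(x_2))$. Its outward normal component equals $|n_1|+n_2^2\ge1$ on $S_\pm$, equals $1$ on the axis, and is at least $-1$ on $\Gamma$. Integrating $\operatorname{div}(|w|^2X)$ over $\Omega_+$ and $\Omega_-$, we get
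\[
\|w\|_S^2\le\|w\|_\Gamma^2+\kappa\|w\|_\Omega^2+3\|w\|_\Omega\|\nabla w\|_\Omega
\]
for every $w\in H^1(\Omega)$ with bounded support. Take $w=(1-\chi(|x|/\tau))v$. Then $w=v$ on $S$ and $\|w\|_\Gamma\le cE$. Since $\gamma^{-1}\le4\tau$ for $|x|\le3\tau$, step 1 gives $\|w\|_\Omega\le c\tau E$ and $\|\nabla w\|_\Omega\le cE$. Therefore
\[
\|v\|_S^2\le c(1+\kappa\tau^2+\tau)E^2\le ck\tau E^2 .
\]

The last two assertions follow because $\gamma_0\le\sqrt3\,\gamma$ and $\gamma_0,\gamma_2\le1$.
\end{proof}

\section{\bf Estimate of the outgoing waves}

In this section and the next, $u$ is a solution of \eqref{bvp}, \eqref{rad} with data of the form \eqref{smooth}. By elliptic regularity it is smooth in $\overline\Omega$. Put
\[
U=d^+U^++d^-U^-,\qquad |d|^2=|d^+|^2+|d^-|^2 .
\]
The function $U$ vanishes near $S$ and satisfies $\partial_nU=U$ on $\Gamma$. So $v=u-U$ solves
\begin{equation}\label{bvpv}
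-\Delta v=f_1\ \text{ in }\Omega,\qquad \partial_nv=g_1\ \text{ on }S,\qquad \partial_nv-v=g_2\ \text{ on }\Gamma,
\end{equation}
with $f_1=f+\Delta U$. We have $|U|+|\nabla U|\le c|d|e^{-x_2}$. Moreover, $\Delta U$ is supported in $\tau\le|x_1|\le3\tau$, where $|\Delta U|\le c|d|\tau^{-1}e^{-x_2}$ and $\gamma_0^{-1}\le c(\tau+x_2)$. Hence
\begin{equation}\label{U}
\normu U\le c|d|,\qquad \|\gamma_0^{-1}f_1\|_\Omega\le\normf F+c\tau^{1/2}|d| .
\end{equation}
In particular, $\normu u<\infty$ by Lemma \ref{hardy}.

We shall integrate by parts in $\Omega_R=\Omega\cap\{|x_1|<R,\ x_2<R\}$, where $R>3\tau$. Let $\Sigma_R=\Omega\cap\partial\Omega_R$. By \eqref{rad} and \eqref{ht} the function
\[
m(R)=\|\gamma v\|_{\Sigma_R}^2+\|\nabla v\|_{\Sigma_R}^2+|v(R,0)|^2+|v(-R,0)|^2
\]
is integrable, so $Rm(R)\to0$ along some sequence $R\to\infty$. On $\Sigma_R$ we have $1\le\gamma^{-1}\le2R$, and $\|\gamma^{-1}e^{-x_2}\|_{\Sigma_R}$ is bounded in $R$. By the Cauchy--Schwarz inequality, along this sequence
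\begin{equation}\label{infty}
R|v(\pm R,0)|^2+\int_{\Sigma_R}\Bigl(R|\nabla v|^2+|v||\nabla v|+e^{-x_2}\bigl(|v|+|\nabla v|\bigr)\Bigr)ds\to0 .
\end{equation}
All limits in $R$ are taken along this sequence.

\begin{lemma}\label{flux}
We have $|d|^2\le2\,\normu u\,\normf F$.
\end{lemma}

\begin{proof}
For large $R$, Green's formula in $\Omega_R$ gives
\[
\operatorname{Im}\Bigl(\int_\Omega f\bar u\,dx+\int_Sg_1\bar u\,ds+\int_\Gamma g_2\bar u\,dx_1\Bigr)=-\operatorname{Im}\int_{\Sigma_R}\bar u\,\partial_nu\,ds .
\]
The left-hand side is at most $\normu u\,\normf F$. On the right substitute $u=U+v$. The terms containing $v$ tend to zero by \eqref{infty}. The remaining term tends to $|d|^2\int_0^\infty e^{-2x_2}dx_2=|d|^2/2$, because $\partial_nU=-iU$ on the vertical sides of $\Sigma_R$ and $U$ is exponentially small on the bottom.
\end{proof}

\section{\bf Estimate of the energy}

We identify a vector $(Z_1,Z_2)$ with the complex number $Z_1+iZ_2$ and write $z=x_1+ix_2=re^{i\theta}$. Then the field \eqref{W} takes the form
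\[
W=z\,\psi_0(\theta),\qquad \psi_0(\theta)=e^{i\theta}\cos\theta=\tfrac12(1+e^{2i\theta}).
\]
As $\theta$ runs over $[0,\pi]$, the point $\psi_0(\theta)$ goes round a circle with unit speed, starting and ending at $1$. A chord is shorter than its arc. So, by straightening the first and last pieces of this path, we can make it start and end to the right of $1$ without increasing the speed. Recall that $\delta=h^2/(7(h^2+L^2))$.

\begin{lemma}\label{field}
There is a Lipschitz vector field $Z$ in $\overline{\mathbb R^2_+}$ such that
\[
Z=W\ \text{ on }S,\qquad Z=(1+\delta)(x_1,0)\ \text{ on }\Gamma,
\]
and almost everywhere
\[
|Z|\le2|x|,\qquad |(\partial_1+i\partial_2)Z|\le1 .
\]
\end{lemma}

\begin{proof}
Let $\alpha=\arctan(h/L)$ and $a=\sin\alpha$. Then $\delta=a^2/7$, and $S$ lies in the sector $\alpha\le\theta\le\pi-\alpha$. Put $Z=z\psi(\theta)$, where
\[
\psi=\psi_0\ \text{ on }[\alpha,\pi-\alpha],\qquad \psi(0)=\psi(\pi)=1+\delta,
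\]
and $\psi$ is affine on $[0,\alpha]$ and on $[\pi-\alpha,\pi]$. Only the last inequality of the lemma needs checking. Since $\partial_1+i\partial_2=e^{i\theta}(\partial_r+ir^{-1}\partial_\theta)$, we have
\[
(\partial_1+i\partial_2)Z=ie^{2i\theta}\psi'(\theta).
\]
On the middle interval $|\psi'|=1$. On $[0,\alpha]$ we have $|\psi'|\le1$, because
\[
|\psi(\alpha)-\psi(0)|^2=(\delta+a^2)^2+a^2(1-a^2)=a^2+\tfrac{15}{49}a^4\le\bigl(a+\tfrac16a^3\bigr)^2
\]
and $a+a^3/6\le\arcsin a=\alpha$. The same holds on $[\pi-\alpha,\pi]$, since $\psi(\pi-\theta)=\overline{\psi(\theta)}$.
\end{proof}

\begin{theorem}\label{energy}
The remainder $v$ satisfies
\[
E(v)\le c\,\delta^{-1}D,\qquad\text{where}\quad D=k^{3/2}\normf F+\tau^{1/2}|d| .
\]
\end{theorem}

\begin{proof}
Problem \eqref{bvpv} has real coefficients, and the bounds for $f_1,g_1,g_2$ used below pass to their real and imaginary parts. We may therefore take $v,f_1,g_1,g_2$ real. Write $E=E(v)$. Green's formula and \eqref{infty} give
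\begin{equation}\label{J}
\|\nabla v\|_\Omega^2-\|v\|_\Gamma^2=J:=\int_\Omega f_1v\,dx+\int_Sg_1v\,ds+\int_\Gamma g_2v\,dx_1 .
\end{equation}

Let $Z$ be the field of Lemma \ref{field} and $P=2(Z\cdot\nabla v)\nabla v-|\nabla v|^2Z$. Differentiation shows that $\operatorname{div}P=q-2f_1\,Z\cdot\nabla v$, where
\begin{align*}
q&=(\partial_1Z_1-\partial_2Z_2)\bigl((\partial_1v)^2-(\partial_2v)^2\bigr)+2(\partial_1Z_2+\partial_2Z_1)\,\partial_1v\,\partial_2v\\
&=\operatorname{Re}\bigl[(\partial_1v-i\partial_2v)^2\,(\partial_1+i\partial_2)Z\bigr]\ \ge\ -|\nabla v|^2 .
\end{align*}
By the boundary conditions,
\begin{align*}
P\cdot n&=2(1+\delta)\,x_1(v+g_2)\,\partial_1v&&\text{on }\Gamma,\\
P\cdot n&=(W\cdot n)\bigl(g_1^2-(\partial_\sigma v)^2\bigr)+2(W\cdot\sigma)g_1\,\partial_\sigma v&&\text{on }S .
\end{align*}
We integrate $\operatorname{div}P$ over $\Omega_R$, integrate by parts along $\Gamma$ and $S$, and let $R\to\infty$ using \eqref{infty}. The result is
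\[
(1+\delta)\|v\|_\Gamma^2+\int_\Omega q\,dx+\int_S(W\cdot n)(\partial_\sigma v)^2ds=I,
\]
where
\begin{align*}
I={}&2\int_\Omega f_1\,Z\cdot\nabla v\,dx-2(1+\delta)\int_\Gamma v\,\partial_1(x_1g_2)\,dx_1\\
&+\int_S\Bigl((W\cdot n)g_1^2-2v\,\partial_\sigma\bigl((W\cdot\sigma)g_1\bigr)\Bigr)ds .
\end{align*}
Condition \eqref{maz} says that $W\cdot n\ge0$ on $S$. Hence
\begin{equation}\label{I}
(1+\delta)\|v\|_\Gamma^2-\|\nabla v\|_\Omega^2\le I .
\end{equation}
The sum of \eqref{J} and \eqref{I} is $\delta\|v\|_\Gamma^2\le I+J$, and therefore
\begin{equation}\label{IJ}
E^2=2\|v\|_\Gamma^2+J\le3\delta^{-1}(|I|+|J|).
\end{equation}

It remains to apply the Cauchy--Schwarz inequality to $I$ and $J$. The integrals over $\Omega$ are bounded by $cDE$, in view of $|Z|\le2\gamma_0^{-1}$, \eqref{U} and Lemma \ref{hardy}. The integrals over $\Gamma$ are bounded by $c\normf F E$. On $S$ we have $|W|=|x_1|\le L$ and $|\partial_\sigma W|\le|\psi_0|+|\psi_0'|\le2$. Thus $\int_S(W\cdot n)g_1^2\,ds\le\normf F^2$, and
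\begin{align*}
\|g_1\|_S+\bigl\|\partial_\sigma\bigl((W\cdot\sigma)g_1\bigr)\bigr\|_S&\le(3+\kappa L)\|g_1\|_S+\|x_1\partial_\sigma g_1\|_S\\
&\le ck\tau^{-1/2}\normf F .
\end{align*}
By \eqref{ht}, the integrals over $S$ containing $v$ are then bounded by $ck^{3/2}\normf F E$. So \eqref{IJ} yields $E^2\le c\delta^{-1}(DE+D^2)$. Since $E<\infty$ and $\delta<1$, the theorem follows.
\end{proof}

\section{\bf Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
First let $u$ be any solution with data of the form \eqref{smooth}. By Lemma \ref{hardy}, \eqref{U} and Theorem \ref{energy},
\[
\normu u\le c\bigl(k^{1/2}E(v)+|d|\bigr)\le c\delta^{-1}k^2\normf F+c\delta^{-1}(k\tau)^{1/2}|d| .
\]
By Lemma \ref{flux} the last term is at most $\frac12\normu u+c\delta^{-2}k\tau\normf F$. As $\normu u$ is finite and $\delta^{-1}\le7(1+L/h)^2$, we get
\[
\normu u\le c\,\delta^{-2}k^2\tau\,\normf F\le c\,C\,\normf F .
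\]
Another application of Lemma \ref{flux} gives the second inequality in \eqref{est}.

The case $F=0$ proves uniqueness. By the Fredholm alternative, a solution exists for all data \eqref{smooth}. Any $F$ with $\normf F<\infty$ is the limit in this norm of such data $F_j$: one cuts off and mollifies, using Friedrichs' lemma for the operators $x_1\partial_\sigma$ and $x_1\partial_1$. Apply \eqref{est} and Theorem \ref{energy} to the differences of the corresponding solutions. We find that $d_j^\pm$ converge and that $v_j$ is a Cauchy sequence for the norm $E$. By Lemma \ref{hardy} it is also a Cauchy sequence for $\normu\cdot$ and in $H^1_{\rm loc}(\overline\Omega)$. The limit of these solutions solves \eqref{bvp}, \eqref{rad} with data $F$ and satisfies \eqref{est}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We check \eqref{maz} at a point $x\in S$. If $x_2=h$, then $n=(0,1)$ and \eqref{maz} is clear. Otherwise $x_2>\ve$. By Condition 1 the function
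\[
p(t)=x_1n_1\bigl(x_1^2/t-t\bigr)+2x_1^2n_2
\]
is non-decreasing for $t>0$, and Condition 2 says that $p(x_2-\ve)\ge0$. Hence $p(x_2)\ge0$, which is \eqref{maz}. So Theorem \ref{main} applies. Since $h+L\le\tau$, $\ve\le h$ and $\nu\tau\ge1$, its constant does not exceed
\[
h^{-4}(1+\kappa\tau)^2\nu\tau^5\le h^{-2}\ve^{-2}(1+\kappa\tau)^4(1+\nu h)^6\nu^3\tau^7 .\qedhere
\]
\end{proof}

\end{document}
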